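\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\gl}{\lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{On the Equivalence of Fuchs--Garnier Pairs\\ for the Painlev\'e Equations}
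\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joshi, Kitaev and Treharne expressed the belief that any two Fuchs--Garnier (Lax) pairs for the same Painlev\'e equation can be transformed into each other. We prove this for all the Painlev\'e equations and for pairs of any size, with any singularities and any number of accessory parameters. The pairs are assumed to be rational in the solution, irreducible and not fake, with singular points and exponential factors depending on the independent variable only. The transformation is an integral transform whose kernel satisfies a finite system of linear differential equations not involving the Painlev\'e function. This system is a cohomology group of a vector bundle on Okamoto's space of initial conditions. As an illustration we express the products of two solutions of the Jimbo--Miwa pair for the first Painlev\'e equation as integrals of single solutions.
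\end{abstract}

\noindent Short title: Equivalence of Fuchs--Garnier Pairs

\section{Introduction}\label{sec:intro}

A Fuchs--Garnier pair, or Lax pair, for a Painlev\'e equation is a linear system
\begin{equation}\label{eq:pair}
\frac{\partial Y}{\partial\gl}=A(\gl,t)\,Y,\qquad \frac{\partial Y}{\partial t}=U(\gl,t)\,Y,
\end{equation}
rational in the spectral parameter $\gl$, which is compatible by virtue of that equation. The name was proposed in \cite{JKT07} and recalls the scalar pairs of R.~Fuchs and Garnier \cite{G}. Jimbo and Miwa \cite{JM} gave a $2\times2$ pair for each of the equations $P_1,\dots,P_6$. Many other pairs have been found since, and they differ both in size and in their singularities. For $P_2$ there are, among others, the pairs of Flaschka and Newell \cite{FN} and of Harnad, Tracy and Widom \cite{HTW}, and the $3\times3$ pairs of \cite{JKT09}. Rains \cite{R} has found pairs of every even size.

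In \cite{JKT09}, Joshi, Kitaev and Treharne stated their belief that all pairs for a given Painlev\'e equation are connected by explicit transformations. They confirmed it for the pairs for $P_1$ and $P_2$ that they considered, by means of Laplace transforms, gauge transformations and the quadratic change of the spectral parameter known as the Fabri transformation. The purpose of this paper is to prove the general statement.

The general results in this direction that we know of rest on three operations: the Laplace transform, M\"obius transformations of $\gl$, and multiplication by a solution of a first order equation. Harnad \cite{H} and Boalch \cite{B} used them to relate large families of isomonodromy systems. Katz \cite{K} and Arinkin \cite{A10} showed that they reduce every irreducible rigid equation to rank one. Arinkin also announced an application to equations with two accessory parameters \cite[\S5.2]{A10}, and Dou\c{c}ot \cite{D} treated the case of a single exponential factor. Recent comparisons of particular pairs are made in \cite{ES,RS}. However, these operations preserve the number of accessory parameters \cite{BE1}, and the pairs for one Painlev\'e equation do not all have the same number. The Jimbo--Miwa pairs have two, the Flaschka--Newell pair has four, and the pair of Section~\ref{sec:P1} has six. A wider class of transformations is therefore needed.

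We use integral transforms
\begin{equation}\label{eq:intro}
Z(\mu,t)=\int R(\gl,\mu,t)\,\big(\kappa(\gl,\mu,t)\otimes Y(\gl,t)\big)\,d\gl .
\end{equation}
The matrix $R$ is rational in the two spectral parameters and plays the part of a gauge factor. The kernel $\kappa$ solves a finite compatible linear system in $\gl,\mu,t$ whose coefficients \emph{do not involve the Painlev\'e function}. The Laplace kernel $e^{\gl\mu}$ is of this kind, and so is the Cauchy kernel $(\gl-f(\mu,t))^{-1}$, which performs an algebraic change of the spectral parameter. The transform found in \cite{JKT09} has the kernel $\mu^{-\theta/2}e^{-\gl^3/3+\gl(\mu-t/2)}$. Our main result, Theorem~\ref{th:main}, says that any two genuine pairs for the same Painlev\'e equation are related by \eqref{eq:intro}, in both directions. The word ``genuine'' is explained in Definition~\ref{def:genuine}.

The kernel is constructed by integrating the product of the two pairs over Okamoto's space of initial conditions $S$, that is, by taking coherent cohomology. This idea comes from the work of Arinkin \cite{A01} and of Arinkin and Fedorov \cite{AF}, where the standard $2\times2$ system serves as the kernel of a Langlands transform; see also \cite{AL,R}. Those papers study particular bundles on $S$, while we have to deal with an unknown pair. Two facts make this possible. Every genuine pair defines a family of \emph{semistable} vector bundles on $S$. And a semistable bundle of degree zero has \emph{finite-dimensional} cohomology, although $S$ is not compact. The second fact is the reason why the kernel system is finite.

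Section~\ref{sec:P1} treats an example for $P_1$ by direct calculation. Section~\ref{sec:results} contains the definitions and the main result. In Section~\ref{sec:bundles} we prove the two facts just mentioned, and in Section~\ref{sec:kernel} we construct the transform. Appendix~\ref{app:lattice} shows that the singularities of a pair along curves in $S$ can be removed, and Appendix~\ref{app:contour} deals with the contours of integration.

\section{Two Fuchs--Garnier pairs for $P_1$}\label{sec:P1}

\subsection{The Jimbo--Miwa pair and its symmetric square}

Let $y''=6y^2+t$. The second component $\psi$ of a solution of the Jimbo--Miwa pair for $P_1$ satisfies the equivalent scalar pair
\begin{equation}\label{eq:JM1}
\psi_{tt}=(\gl+2y)\psi,\qquad \psi_\gl=2(\gl-y)\psi_t+y'\psi .
\end{equation}
The products of two solutions, taken at $\gl=\mu$, span the solutions of
\begin{equation}\label{eq:Sym}
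u_{ttt}=4(\mu+2y)u_t+4y'u,\qquad u_\mu=2(\mu-y)u_t+2y'u .
\end{equation}
In the variables $(u,u_t,u_{tt})$ this is a $3\times3$ pair for $P_1$.

The $\gl$-equation of \eqref{eq:JM1} has no finite singular points, and at infinity it is formally irreducible of slope $5/2$. Its differential Galois group is therefore connected and irreducible, so it is $SL(2,\C)$. Hence the $\mu$-equation of \eqref{eq:Sym} is irreducible. By the Euler--Poincar\'e formula \cite[\S3]{A10}, the indices of rigidity of the two equations are $8-(5+4-1)=0$ and $18-(15+9-2)=-4$. Thus no chain of the three operations listed in the Introduction relates them.

\subsection{Integral transform between the two pairs}

\begin{proposition}\label{prop:P1}
Let $y$ and $y'$ be algebraically independent over $\C(t)$, and put
\[
\vartheta=\tfrac45w^5-4\mu w^3+(6\mu^2+t)\,w .
\]
Near a generic point $(\mu,t)$, the solutions of \eqref{eq:Sym} are exactly the integrals
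\begin{equation}\label{eq:product}
u(\mu,t)=\sum_j\int_{\gamma_j}e^{\vartheta}\,\big(w\psi_j+\partial_t\psi_j\big)\big|_{\gl=w^2-2\mu}\,dw
\end{equation}
over rapid decay cycles, where the $\psi_j$ solve \eqref{eq:JM1}.
\end{proposition}

\begin{proof}
Put $\gl=w^2-2\mu$, $g=e^\vartheta\psi(\gl,t)$ and $v=g_t=e^\vartheta(w\psi+\psi_t)$. From \eqref{eq:JM1},
\begin{align*}
g_w&=e^\vartheta\big((\vartheta_w+2wy')\psi+4w(\gl-y)\psi_t\big),\\
v_t&=e^\vartheta\big((w^2+\gl+2y)\psi+2w\psi_t\big).
\end{align*}
Differentiating further and using $P_1$ we obtain
\[
v_{ttt}-4(\mu+2y)v_t-4y'v=2g_w,\qquad v_\mu-2(\mu-y)v_t-2y'v=-2g_w .
\]
So the integrals \eqref{eq:product} solve \eqref{eq:Sym}. By Proposition~\ref{prop:periods} they give all the solutions, unless $v=\partial_w\big(e^\vartheta(a\psi+b\psi_t)\big)$ identically in $\psi$ for some $a,b$ rational in $w$.

Such $a$ and $b$ would be polynomials, since there are no finite singular points. At $w=\infty$ there are formal solutions $\psi_\pm=e^{\pm\vartheta}w^{-1/2}(1+O(w^{-1}))$, with $\partial_t\psi_\pm=(\pm w+O(w^{-1}))\psi_\pm$. Substituting them we get
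\[
a+b\,(w+O(w^{-1}))=O(w^{-3}),\qquad a-b\,(w+O(w^{-1}))=O(1).
\]
Hence $b=0$ and then $a=0$, which is impossible.
\end{proof}

As a function of $\gl$, the kernel $e^\vartheta/w$ solves a $2\times2$ system that does not contain $y$. So \eqref{eq:product} has the form \eqref{eq:intro}. Product formulas of this type for equations with no Painlev\'e function in the coefficients were studied by Halln\"as and Langmann \cite{HL} and by Kontsevich and Odesskii \cite{KO}.

\section{Genuine Fuchs--Garnier pairs}\label{sec:results}

\subsection{Definitions}

We fix a Painlev\'e equation of one of the eight types
\[
P_1,\quad P_2,\quad P_3(D_6),\quad P_3(D_7),\quad P_3(D_8),\quad P_4,\quad P_5,\quad P_6
\]
of \cite{Sak,OKSO}, with arbitrary values of its parameters. Up to changes of variables, this omits only the cases of $P_3$ and $P_5$ that are integrable by quadratures. Let $k$ be the algebraic closure of $\C(t)$ and let $K=k(y,y')$, where $y$ and $y'$ are independent variables. The equation defines a derivation $\delta$ of $K$ extending $d/dt$. We put $\delta\gl=\delta\mu=0$.

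By a \emph{system} over a field with commuting derivations we mean a finite-dimensional vector space with commuting connections along these derivations. Its solutions are the horizontal vectors. Duals, tensor products and $\Hom$ spaces of systems are again systems.

A \emph{Fuchs--Garnier pair} $P$ of size $N$ is given by $A,U\in\Mat_N(K(\gl))$ with
\[
\delta A-\partial_\gl U+[A,U]=0 .
\]
It is the system on $K(\gl)^N$ with $\nabla_\gl=\partial_\gl-A$ and $\nabla_\delta=\delta-U$. We call $\nabla_\gl Y=0$ its $\gl$-equation. Auxiliary functions that enter only through a gauge factor, such as $u$ with $u'=-yu$ in the Jimbo--Miwa pair for $P_2$, are understood to have been removed. A singular point is \emph{apparent} if the $\gl$-equation has a full set of Laurent series solutions there.

\begin{definition}\label{def:genuine}
A pair is \emph{genuine} if its $\gl$-equation has the following properties.
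\begin{itemize}
\item[(G1)] It is irreducible over $\overline K(\gl)$.
\item[(G2)] Its non-apparent singular points lie in $\PP^1(k)$, and the exponential factors of its formal solutions at these points have coefficients in $k$.
\item[(G3)] No gauge transformation in $GL_N(K(\gl))$ brings $A$ to a matrix over $k(\gl)$.
\end{itemize}
\end{definition}

Condition (G2) says that the deformation parameters are functions of $t$, as is usual for isomonodromic deformations. It excludes modifications such as $\gl\mapsto\gl+y$ or $Y\mapsto e^{y\gl}Y$, which turn the solution itself into a deformation parameter. Apparent singularities may depend on $y$, and there are no restrictions on ramification, multiplicities or resonances. Condition (G3) excludes fake pairs (compare \cite{CN}), whose monodromy data do not depend on the solution.

\begin{lemma}\label{lem:fake}
Let $P$ be genuine. Let $(k',K')$ be $(k,K)$ or $(k(\mu),K(\mu))$, and let $\cN$ be a system in the variable $\gl$ over $k'(\gl)$. Then every $\nabla_\gl$-horizontal map $P\to\cN$ defined over $K'(\gl)$ is zero.
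\end{lemma}

\begin{proof}
Suppose there is a nonzero map. After specializing $\mu$ to a general element of $k$ we may assume $k'=k$. Then $P$ has a nonzero map to a composition factor $\cN_0$ of $\cN$. This factor remains irreducible over $K(\gl)$, because a proper subsystem would specialize, at general values $y,y'\in k$, to a proper subsystem over $k(\gl)$. So the map is an isomorphism, contrary to (G3).
\end{proof}

\subsection{Normalized pairs and kernel systems}\label{subsec:normal}

Let $P$ be genuine, and let $\Omega_P\subset\mathbb A^1_k$ be the complement of its non-apparent singular points. Consider the vectors of $K(\gl)^N$ that, at each point of $\Omega_P(\overline K)$, are combinations of formal solutions with power series coefficients. They form a free module of rank $N$ over the principal ideal domain $K\otimes_k\cO(\Omega_P)$. In a basis of this module $A$ has no poles on $\Omega_P$. Neither has $U$, since $\partial_\gl U=\delta A+[A,U]$. From now on we use such a basis.

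For $\gl_0\in\C\cap\Omega_P$, the \emph{normalized pair} $\Phi$ is the following system for an $N\times N$ matrix $\varphi$:
\begin{equation}\label{eq:normalized}
\partial_\gl\varphi=A\varphi,\qquad \delta\varphi=U\varphi-\varphi\,U(\gl_0).
\end{equation}
If $\mathbf Y$ is a fundamental solution of $P$, the solutions of $\Phi$ are $\mathbf Y(\gl,t)\,C\,\mathbf Y(\gl_0,t)^{-1}$ with constant $C$. As a system in $\gl$ alone, $\Phi$ is the sum of $N$ copies of $P$.

A \emph{kernel system} $\cK$ of size $d$ is a compatible system
\[
\partial_\gl\kappa=C_1\kappa,\qquad\partial_\mu\kappa=C_2\kappa,\qquad\partial_t\kappa=C_3\kappa,\qquad C_i\in\Mat_d(k(\gl,\mu)).
\]
The essential requirement is that the $C_i$ do not contain $y$ or $y'$.

\subsection{Main Result}

\begin{theorem}\label{th:main}
Let $P$ and $Q$ be genuine Fuchs--Garnier pairs for the same Painlev\'e equation, of sizes $N$ and $M$, with spectral parameters $\gl$ and $\mu$. There are a kernel system $\cK$, of some size $d$, and numbers $\gl_0,\mu_0\in\C$ with the following property.

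Let $y$ be any solution of the Painlev\'e equation such that $y$ and $y'$ are algebraically independent over $\C(t)$. Then there is an $M\times dN$ matrix $R(\gl,\mu,t)$, rational in $\gl$ and $\mu$, such that near a generic point $(\mu,t)$ every solution of $Q$ is a finite sum
\begin{equation}\label{eq:main}
Z(\mu,t)=\sum_j\int_{\gamma_j}R(\gl,\mu,t)\,\big(\kappa_j(\gl,\mu,t)\otimes Y_j(\gl,t)\big)\,d\gl .
\end{equation}
Here $\kappa_j$ solves $\cK$, $Y_j$ solves $P$, and the integration is over a rapid decay cycle in the sense of Appendix~\ref{app:contour}. If $\mathbf Y$ and $\mathbf Z$ are fundamental solutions of $P$ and $Q$, the entries of $R$ are bilinear forms, with coefficients in $K(\gl,\mu)$, in the entries of $\mathbf Y(\gl_0,t)^{-1}$ and $\mathbf Z(\mu_0,t)$.
\end{theorem}

The hypotheses are symmetric, so there is also a transform from $Q$ to $P$. The factors $\mathbf Y(\gl_0,t)^{-1}$ and $\mathbf Z(\mu_0,t)$ depend on $t$ only. They arise because the transform is constructed between the normalized pairs, where its coefficients are rational in $y$ and $y'$ (Theorem~\ref{th:algebraic}). In particular $\mathbf Z(\mu_0,t)$ is not needed for solving the $\mu$-equation.

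The standard $2\times2$ pairs \cite{JM,PS} satisfy (G2) by construction. They satisfy (G1) and (G3) because their monodromy data vary in a two-dimensional family and are generically irreducible. This gives the following consequence.

\begin{corollary}
Every genuine Fuchs--Garnier pair for a Painlev\'e equation is obtained from the standard $2\times2$ pair by a transform \eqref{eq:main}, and the standard pair is recovered from it by another such transform.
\end{corollary}

We do not treat pairs that violate (G1) or (G2), or pairs that cannot be written over $K$. The proof gives a formula for $\cK$ but no bound for $d$ in terms of $N$ and $M$.

\section{Fuchs--Garnier pairs as vector bundles on Okamoto's space}\label{sec:bundles}

\subsection{The space of initial conditions}

We need the following known facts. A curve is called invariant if its ideal is stable under $\delta$.

\begin{theorem}\label{th:okamoto}
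There are a normal projective surface $X$ over $k$ with function field $K$ and at most du Val singularities, and an effective anticanonical divisor $D$ contained in its smooth locus, such that for $S=X\setminus D$ the following hold:
\begin{itemize}
\item[\rm(a)] $D\cdot D_i=0$ for every component $D_i$ of $D$;
\item[\rm(b)] $S$ contains no complete curve;
\item[\rm(c)] $\delta$ preserves $\cO_S$;
\item[\rm(d)] $S$ contains no invariant curve.
\end{itemize}
\end{theorem}

Okamoto's construction gives a smooth surface with properties (a) and (c), see \cite{O,Sak,STT}. The complete curves in the complement of $D$ are finitely many $(-2)$-curves, which form configurations of type $ADE$ and carry the Riccati solutions \cite{Sak,ST}. They are the only invariant curves. This is the classification of invariant divisors, on which the proofs of irreducibility of the Painlev\'e equations rest: see \cite{U} for $P_1$, \cite{NO,UW1} for $P_2$ and $P_4$, \cite{UW2,OKSO} for $P_3$, \cite{W1} for $P_5$ and \cite{W2} for $P_6$. The surface $X$ is obtained by contracting these curves, and (c) persists by normality.

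We write $S^\circ$ for the smooth locus of $S$.

\subsection{Semistable sheaves and their cohomology}

Let $k'$ be an extension field of $k$, and let a prime denote extension of scalars to $k'$. For a torsion-free sheaf $F$ on $S'$, or on its smooth locus, put
\[
\deg F=c_1(\overline F)\cdot D,
\]
where $\overline F$ is an extension to $X'$. By (a) this integer does not depend on the extension.

Property (b) holds for $S'$, since a complete curve in $S'$ would specialize to one in $S$. So every nonzero effective divisor on $S'$ has positive degree. Principal divisors have degree zero, and therefore a nonzero regular function on $S'$ has no zeros. Subtracting its value at a rational point, we conclude that
\begin{equation}\label{eq:const}
\cO(S')=k'.
\end{equation}

The slope of $F$ is $\deg F/\operatorname{rank}F$, and $F$ is \emph{semistable} if no subsheaf has a larger slope. This is semistability with respect to the nef class $D$. We use the following properties \cite[\S2, \S4]{GKP}.
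\begin{itemize}
\item[(S1)] $F$ has a unique largest subsheaf $F_1$ of maximal slope. It is saturated, and $\Hom(F_1,F/F_1)=0$.
\item[(S2)] Duals and reflexive tensor products of semistable sheaves are semistable.
\end{itemize}
By uniqueness, the subsheaf $F_1$ formed over an algebraically closed extension of $k'$ is fixed by all automorphisms over $k'$, and so it descends to $k'$. Hence semistability is unaffected by field extensions. In particular (S1) and (S2), proved in \cite{GKP} over $\C$, hold over $k'$.

Since $S$ is quasi-projective, irreducible and not complete, Lichtenbaum's theorem \cite{Kl} gives
\begin{equation}\label{eq:H2}
H^i(S,G)=0\qquad\text{for all quasi-coherent $G$ and all $i\ge2$.}
\end{equation}

\begin{proposition}\label{prop:finite}
Let $F$ be a semistable reflexive sheaf on $S'$ of rank $r$ and degree zero. Then $\dim H^0(S',F)\le r$ and $\dim H^1(S',F)<\infty$.
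\end{proposition}

\begin{proof}
Take a maximal set $\sigma_1,\dots,\sigma_m$ of global sections that are independent over the function field, and let $F_1$ be the saturation of the subsheaf they generate. The section $\sigma_1\wedge\dots\wedge\sigma_m$ of $\det F_1$ vanishes on an effective divisor of degree $\deg F_1\le0$. This divisor must be empty. So every global section of $F$ is a combination of the $\sigma_i$ with regular coefficients, and these are constant by \eqref{eq:const}. Thus $h^0(F)=m\le r$. In the same way $h^0(F^\vee)\le r$.

Let $\overline F$ be a reflexive extension to $X'$. It is locally free near $D$. Since $D^2=0$ and $\chi(\cO_D)=0$, the Riemann--Roch theorem on $D$ gives
\[
\chi\big(\overline F(nD)\big)-\chi\big(\overline F((n-1)D)\big)=\chi\big(\overline F(nD)|_D\big)=\deg F=0 .
\]
Restriction to $S'$ shows that $h^0(\overline F(nD))\le r$. By Serre duality,
\[
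h^2(\overline F(nD))=\dim\Hom\big(\overline F(nD),\cO(-D)\big)\le h^0(F^\vee)\le r .
\]
Hence $h^1(\overline F(nD))\le2r-\chi(\overline F)$ for all $n$. The same bound holds for the direct limit of these spaces, which is $H^1(S',F)$.
\end{proof}

\subsection{The bundle of a pair}

For an irreducible curve $\Gamma\subset S$, let $\cO_\Gamma\subset K(\gl)$ be the valuation ring of the divisor $\Gamma\times\mathbb A^1$. The next statement, an algebraic form of the Painlev\'e property of isomonodromic deformations, is proved in Appendix~\ref{app:lattice}.

\begin{proposition}\label{prop:lattice}
Let $P$ be genuine. For every $\Gamma$ there are $c_\Gamma\in K$ and an $\cO_\Gamma$-lattice in $K(\gl)^N$ that is preserved by $\nabla_\gl$ and by $\nabla_\delta+c_\Gamma$.
\end{proposition}

For all but finitely many $\Gamma$ the matrices $A$ and $U$ are regular along $\Gamma$, and then we take the standard lattice and $c_\Gamma=0$. Along the divisors of $S^\circ\times\Omega_P$ that dominate $S^\circ$ we also take the standard lattice. These lattices define a reflexive sheaf $\cP$ on $S^\circ\times\Omega_P$, preserved by $\nabla_\gl$.

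A reflexive sheaf on a smooth threefold is locally free outside a finite set. Here that set is invariant under $\partial_\gl$, so it is empty. Thus $\cP$ is a vector bundle. We denote by $\cP_{\gl_0}$ its restriction to $\gl=\gl_0$, and by $\cP_\gl$ its fibre over the generic point of $\Omega_P$, which is a bundle on $S^\circ\otimes k(\gl)$.

\begin{proposition}\label{prop:semistable}
The bundle $\cP_\gl$ is semistable. For all $\gl_0\in\C$ outside a countable set, $\cP_{\gl_0}$ is semistable of the same degree.
\end{proposition}

\begin{proof}
Let $F_1\subset\cP_\gl$ be as in (S1). The map $F_1\to\cP_\gl/F_1$ induced by $\nabla_\gl$ is linear over the structure sheaf, so it vanishes. The generic fibre of $F_1$ is therefore a nonzero subsystem of the $\gl$-equation. By (G1), $F_1=\cP_\gl$.

The surface and the bundle $\cP$ are defined over the algebraic closure $k_0$ of $C_0(t)$, for some countable field $C_0\subset\C$. If $\gl_0\in\C$ is transcendental over $C_0$, it is transcendental over $k_0$. Then $\cP_{\gl_0}$ and $\cP_\gl$ are obtained from one bundle on a surface over $k_0(\gl)$ by two extensions of scalars. So both are semistable and their degrees agree.
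\end{proof}

\section{Construction of the integral transform}\label{sec:kernel}

Let $P$ and $Q$ be genuine, with bundles $\cP$ and $\cQ$. Choose $\gl_0$ and $\mu_0$ as in Proposition~\ref{prop:semistable}, and let $\Phi$ and $\Psi$ be the normalized pairs. The algebraic content of Theorem~\ref{th:main} is that $\Phi$ and $\Psi$ are related by a transformation of Laplace type or of Fabri type.

\begin{theorem}\label{th:algebraic}
At least one of the following statements holds.
\begin{itemize}
\item[\rm(L)] There are a kernel system $\cK$ and elements $\cR,\cR_1,\cR_2$ of $\Hom(\cK\otimes\Phi,\Psi)$, defined over $K(\gl,\mu)$, such that
\begin{equation}\label{eq:certificate}
\nabla_\mu\cR=\nabla_\gl\cR_1,\qquad\nabla_\delta\cR=\nabla_\gl\cR_2,
\end{equation}
and $\cR$ is not in the image of $\nabla_\gl$.
\item[\rm(F)] There are an element $f$ algebraic over $k(\mu)$, a system $\cB$ in the variables $\mu,t$ over $k(\mu,f)$, and a nonzero horizontal map
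\[
\cB\otimes\Phi|_{\gl=f}\longrightarrow\Psi
\]
defined over $K(\mu,f)$.
\end{itemize}
\end{theorem}

The proof occupies Subsections~\ref{subsec:F}--\ref{subsec:laplace}.

\subsection{The sheaf attached to two pairs}\label{subsec:F}

Put $T=\Omega_P\times\Omega_Q$. Let $\eta$ be its generic point and let $o=(\gl_0,\mu_0)$. On $S^\circ\times T$ consider the vector bundle
\begin{equation}\label{eq:F}
\mathcal{H}om\big(\mathcal{H}om(\cP_{\gl_0},\cP),\ \mathcal{H}om(\cQ_{\mu_0},\cQ)\big),
\end{equation}
and let $\cF$ be its reflexive extension to $S\times T$. The generic fibre of $\cF$ is the system $\Hom(\Phi,\Psi)$.

The connections $\nabla_\gl$ and $\nabla_\mu$ preserve $\cF$. So does $\nabla_\delta$. Indeed, along a curve $\Gamma$ the operator $\nabla_\delta+c_\Gamma$ preserves both $\cP$ and $\cP_{\gl_0}$, and the scalar $c_\Gamma$ cancels in $\mathcal{H}om(\cP_{\gl_0},\cP)$. The same holds for $\cQ$. This cancellation, and that of the degrees below, are the reasons for normalizing the pairs.

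For a point $\tau\in T$, not necessarily closed, let $F_\tau$ be the fibre of $\cF$. It is a sheaf on $S\otimes k(\tau)$, and we write $H^i(F_\tau)$ for its cohomology.

\begin{lemma}\label{lem:fibres}
The sheaf $\cF$ is flat over $T$ and its fibres are reflexive. If $o$ lies in the closure of $\tau$, then $F_\tau$ is semistable of degree zero.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be a maximal ideal of $\cO(T)$. Taylor's formula for $\nabla_\gl$ and $\nabla_\mu$ identifies $\cF/\mathfrak m^n\cF$ with $(\cF/\mathfrak m\cF)\otimes_k\cO(T)/\mathfrak m^n$. Flatness follows by the local criterion.

The fibres are locally free on $S^\circ$. Let $x$ be a singular point of $S$, and regard $\cF$ as a module over $\cO_{S,x}\otimes\cO(T)$. The modules $E^i=\Ext^i_{\cO_{S,x}}(k,\cF)$ are finite over $\cO(T)$ and carry a connection, so they are projective. Moreover $E^0=E^1=0$, because $\cF$ is reflexive and $\{x\}\times T$ has codimension two. The $E^i$ are the cohomology of a complex of flat modules over the regular ring $\cO(T)$. Being projective, they commute with passage to fibres. Hence $F_\tau$ has depth two at $x$, and it is reflexive.

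If $o$ lies in the closure of $\tau$, then in $k(\tau)$ the element $\gl$ is either transcendental over $k$ or equal to $\gl_0$, and similarly for $\mu$. The last assertion now follows from \eqref{eq:F}, Proposition~\ref{prop:semistable} and (S2).
\end{proof}

\begin{lemma}\label{lem:H0}
We have $H^0(F_o)\ne0$. We have $H^0(F_\tau)=0$ if $\tau=\eta$ or if $\tau$ is the generic point of the line $\mu=\mu_0$.
\end{lemma}

\begin{proof}
On $S^\circ$ the sheaf $F_o$ is $\mathcal{H}om(\mathcal{E}nd\,\cP_{\gl_0},\mathcal{E}nd\,\cQ_{\mu_0})$. It has the nonzero section $\varphi\mapsto(\tr\varphi)I$, which extends to $S$ by reflexivity.

In the other two cases $k(\tau)=k'(\gl)$, with $k'=k(\mu)$ or $k'=k$. By Proposition~\ref{prop:finite} the space $\cN=H^0(F_\tau)$ is finite-dimensional, and $\nabla_\gl$ makes it a system over $k'(\gl)$. Evaluation of sections is a $\nabla_\gl$-horizontal map from $\cN\otimes\Phi$ to a system that is trivial in $\gl$. If $\cN\ne0$, this map is nonzero and yields a nonzero horizontal map $P\to\cN^\vee$. This contradicts Lemma~\ref{lem:fake}.
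\end{proof}

\subsection{Nonvanishing of the kernel}

\begin{proposition}\label{prop:nonzero}
Either $H^1(F_\eta)\ne0$, or $H^0(F_\tau)\ne0$ for the generic point $\tau$ of an irreducible curve $p(\gl,\mu)=0$ that passes through $o$ and has $\partial_\gl p\ne0$.
\end{proposition}

\begin{proof}
Suppose that neither holds. An irreducible curve through $o$ with $\partial_\gl p=0$ is the line $\mu=\mu_0$. So by Lemma~\ref{lem:H0}, $H^0(F_\tau)=0$ for the generic points of all curves through $o$, and also for $\tau=\eta$.

Let $\Lambda$ be the local ring of $T$ at $o$. Let $C$ be the \v Cech complex of $\cF\otimes\Lambda$ for a finite affine covering of $S$. It is a bounded complex of flat $\Lambda$-modules, and $C\otimes k(\tau)$ computes the cohomology of $F_\tau$. By flatness $H^0(C)\subset H^0(F_\eta)=0$. By \eqref{eq:H2}, $H^i(C)=0$ for $i\ge2$.

Let $p$ be a prime element of the factorial ring $\Lambda$, and let $\tau$ be the corresponding point. By flatness again, $H^0(C/pC)\subset H^0(F_\tau)=0$. The exact sequence
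\[
H^0(C/pC)\longrightarrow H^1(C)\xrightarrow{\ p\ }H^1(C)
\]
shows that $H^1(C)$ has no $p$-torsion. Hence $H^1(C)$ is torsion-free, and it embeds in $H^1(F_\eta)=0$.

Thus $C$ is a bounded acyclic complex of flat modules, and so $C\otimes k(o)$ is acyclic. This contradicts $H^0(F_o)\ne0$.
\end{proof}

\subsection{Transformations of Fabri type}

Assume that the second alternative of Proposition~\ref{prop:nonzero} holds. Then $k(\tau)=k(\mu,f)$, where $f$ is a root of $p(\,\cdot\,,\mu)$. The derivations
\[
\partial_\mu-\frac{\partial_\mu p}{\partial_\gl p}\,\partial_\gl,\qquad \delta-\frac{\partial_tp}{\partial_\gl p}\,\partial_\gl
\]
annihilate $p$, so the corresponding connections act on $F_\tau$. Put
\[
\cB=H^0(F_\tau).
\]
This space is nonzero, and it is finite-dimensional by Lemma~\ref{lem:fibres} and Proposition~\ref{prop:finite}. So it is a system in $\mu,t$ over $k(\mu,f)$. Evaluation of sections at the generic point of the surface is a nonzero horizontal map $\cB\otimes\Phi|_{\gl=f}\to\Psi$. This is statement (F).

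\subsection{Transformations of Laplace type}\label{subsec:laplace}

Assume now that
\begin{equation}\label{eq:kernel}
\cK=H^1(F_\eta)
\end{equation}
is nonzero. It is finite-dimensional over $k(\gl,\mu)$ by Lemma~\ref{lem:fibres} and Proposition~\ref{prop:finite}. The connections $\nabla_\gl,\nabla_\mu,\nabla_\delta$ act on the \v Cech complex and commute. Therefore $\cK$ is a kernel system.

Put $G=\cK^\vee\otimes F_\eta$. This is a reflexive sheaf with generic fibre $\Hom(\cK\otimes\Phi,\Psi)$, and $H^0(G)=0$ by Lemma~\ref{lem:H0}. The identity map of $\cK$ is a nonzero horizontal element of $H^1(G)=\cK^\vee\otimes\cK$. Represent it by a cocycle $(c_{ij})$ for a finite affine covering $(W_i)$ of $S$. Since the class is horizontal, there are sections $a_i,b_i,e_i$ of $G$ over $W_i$ with
\[
\nabla_\gl c_{ij}=a_j-a_i,\qquad\nabla_\mu c_{ij}=b_j-b_i,\qquad\nabla_\delta c_{ij}=e_j-e_i .
\]
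The sections $\nabla_\mu a_i-\nabla_\gl b_i$ agree on overlaps, and so do the sections $\nabla_\delta a_i-\nabla_\gl e_i$. As $H^0(G)=0$, we obtain
\begin{equation}\label{eq:cech}
\nabla_\mu a_i=\nabla_\gl b_i,\qquad\nabla_\delta a_i=\nabla_\gl e_i .
\end{equation}
Thus $\cR=a_0$, $\cR_1=b_0$ and $\cR_2=e_0$ satisfy \eqref{eq:certificate}.

It remains to show that $a_0\ne\nabla_\gl h$ for every rational section $h$ of $G$. Suppose that $a_0=\nabla_\gl h$, and put $h_i=h+c_{0i}$. Then
\[
h_j-h_i=c_{ij},\qquad\nabla_\gl h_i=a_i .
\]
The operator $\nabla_\gl$ is injective on rational sections of $G$. Indeed, a nonzero element of its kernel would give a nonzero $\nabla_\gl$-horizontal map $P\to\cK^\vee$, which Lemma~\ref{lem:fake} forbids. By \eqref{eq:cech}, $\nabla_\gl$ annihilates $\nabla_\mu h_i-b_i$ and $\nabla_\delta h_i-e_i$. Hence
\[
\nabla_\mu h_i=b_i,\qquad\nabla_\delta h_i=e_i .
\]
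So all three derivatives of $h_i$ are regular on $W_i$.

Suppose that $h_i$ has a pole along an irreducible curve $\Gamma'$ in $W_i\otimes k(\gl,\mu)$. A derivation that does not preserve the ideal of $\Gamma'$ raises the order of the pole. Therefore $\partial_\gl$, $\partial_\mu$ and $\delta$ all preserve this ideal. A subspace of $\cO(W_i)\otimes_kk(\gl,\mu)$ that is stable under $\partial_\gl$ and $\partial_\mu$ is spanned by elements of $\cO(W_i)$. So $\Gamma'$ comes from a curve in $S$, and that curve is invariant. This contradicts Theorem~\ref{th:okamoto}(d).

Hence $h_i$ has no poles, and by reflexivity it is regular on $W_i$. But then $(c_{ij})$ is a coboundary, whereas its class is nonzero. This proves (L) and completes the proof of Theorem~\ref{th:algebraic}. \qed

\subsection{Proof of Theorem~\ref{th:main}}

Only finitely many elements of $k$ occur in the objects constructed above. Choose a small disc in the $t$-plane on which these elements have holomorphic branches and on which $y$, $\mathbf Y_0=\mathbf Y(\gl_0,t)$ and $\mathbf Z_0=\mathbf Z(\mu_0,t)$ are holomorphic. Let $L$ be the field of meromorphic functions on this disc. Since $y$ and $y'$ are algebraically independent, the coefficient field of our objects embeds in $L$. By (G1), the $\mu$-equation of $Q$ remains irreducible over $L(\mu)$.

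Multiplication on the right by $\mathbf Y_0$ and $\mathbf Z_0$ gives isomorphisms of systems
\[
\Phi\cong P^{\oplus N},\qquad\Psi\cong Q^{\oplus M}
\]
over $L$. A map from $\Phi$ to $\Psi$ thus splits into $NM$ maps from $P$ to $Q$. Their entries are bilinear in those of $\mathbf Y_0^{-1}$ and $\mathbf Z_0$.

\emph{Case} (L). Whether an inhomogeneous linear differential equation has a rational solution does not depend on the field of constants. So $\cR$ is not in the image of $\nabla_\gl$ over $L(\gl,\mu)$, and neither is at least one of its components $R\in\Hom(\cK\otimes P,Q)$. This component satisfies \eqref{eq:certificate} with the corresponding components of $\cR_1$ and $\cR_2$. Proposition~\ref{prop:periods}, applied to $\cW=\cK\otimes P$, gives \eqref{eq:main}.

\emph{Case} (F). Take a nonzero component $\rho:\cB\otimes P|_{\gl=f}\to Q$, defined over $L(\mu,f)$. Its composition with the trace from $L(\mu,f)$ to $L(\mu)$ is a nonzero horizontal map of systems over $L(\mu)$. It is surjective because $Q$ is irreducible, and so it is surjective on local solutions. This means that every solution of $Q$ is a finite sum
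\begin{equation}\label{eq:fabri}
Z=\sum_j\rho|_{f=f_j}\big(\beta_j\otimes Y_j(f_j,t)\big).
\end{equation}
Here each $f_j$ is a branch of $f$, $\beta_j$ solves the corresponding branch of $\cB$, and $Y_j$ solves $P$.

Let $\cK$ be $\cB$ regarded as a system over $k(\mu)$, with trivial dependence on $\gl$. The multiplication map $m:\cK\otimes k(\mu,f)\to\cB$ is horizontal and surjective, so $\beta_j=m(\kappa_j)$ for solutions $\kappa_j$ of $\cK$. Write the matrix of $\rho\circ(m\otimes1)$ as $R_0(f)$, with $R_0$ polynomial in $\gl$ over $L(\mu)$, and put
\[
R=\frac1{2\pi i}\,\frac{\partial_\gl p}{p}\,R_0(\gl).
\]
By Cauchy's formula, \eqref{eq:fabri} becomes \eqref{eq:main}, where $\gamma_j$ is a small circle around $f_j$.

In both cases $\cK$ was chosen before the solution $y$. \qed

\appendix

\section{On the behaviour of a pair along a curve in Okamoto's space}\label{app:lattice}

Here we prove Proposition~\ref{prop:lattice}. We first recall the existence and uniqueness theorem for isomonodromic deformations.

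Let $\Delta$ be a disc in the $t$-plane. Let $a_1,\dots,a_r$ be holomorphic maps $\Delta\to\PP^1$ with disjoint graphs, and let $x_i$ be a local equation of the $i$-th graph. For each $i$ fix a finite, Galois-stable set of polynomials in a root of $1/x_i$, without constant terms and with coefficients holomorphic on $\Delta$. Assume that the leading coefficients of their nonzero members, and of their nonzero differences, have no zeros on $\Delta$. Call a flat meromorphic bundle on $\PP^1\times\Delta$ with poles on the graphs \emph{good} if along each graph, after ramification, it is formally a sum of regular singular connections twisted by exponentials of the given polynomials.

\begin{theorem}\label{th:imd}
For every $t_1\in\Delta$, restriction to $t=t_1$ is an equivalence between good flat meromorphic bundles and meromorphic connections on $\PP^1$ with poles at the $a_i(t_1)$ and exponential factors in the given sets.
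\end{theorem}

This is due to Malgrange \cite{M83} in the generic unramified case. In general it follows from the Riemann--Hilbert correspondence along a smooth divisor and the local constancy of Stokes data, see \cite[Ch.~4]{Mo} and \cite[Ch.~10]{Sab}. We also use two results of \cite{M96}: a flat meromorphic bundle has a formal decomposition as above at generic points of its polar divisor, and it has a global coherent lattice.

\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
\emph{Passage to a solution.} Choose a countable algebraically closed field $C_0\subset\C$ such that $S$, $\Gamma$, the pair, its singular points and its exponential factors are defined over $k_0=\overline{C_0(t)}$. Put $K_0=k_0(y,y')$. Fix $\gl_1\in C_0\cap\Omega_P$ and a local equation $\pi\in K_0$ of $\Gamma$. By Theorem~\ref{th:okamoto}(d), $\delta\pi$ is a unit along $\Gamma$.

Choose an embedding $\iota$ of the countable field $k_0(\Gamma)$ in $\C$ over $C_0$, and put $t_0=\iota(t)$. For $h\in K_0$ regular along $\Gamma$, form the series
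\[
\sum_{n\ge0}\iota\big((\delta^nh)|_\Gamma\big)\,\frac{(t-t_0)^n}{n!}.
\]
It converges by Cauchy's existence theorem. Units go to units, and $\pi$ goes to a series with a simple zero. We thus obtain a differential embedding of $K_0$ in the field of meromorphic germs at $t_0$, under which the order along $\Gamma$ becomes the order at $t_0$.

Let $\Delta$ be a small disc around $t_0$, and let $L$ be its field of meromorphic functions. We now regard $A$ and $U$ as matrices over $L(\gl)$.

\emph{Extension over $t_0$.} The number $t_0$ is transcendental over $C_0$, so every nonzero element of $k_0$ is holomorphic and nonzero at $t_0$. By (G2), the points of $\PP^1\setminus\Omega_P$ and the exponential factors therefore satisfy the hypotheses of Theorem~\ref{th:imd} on all of $\Delta$, if $\Delta$ is small enough.

Our pair is good over some smaller disc $\Delta'\subset\Delta\setminus\{t_0\}$. Applying Theorem~\ref{th:imd} to $\Delta$ and to $\Delta'$, we get a flat meromorphic bundle on $\PP^1\times\Delta$ that is isomorphic to the pair over $\Delta'$. Shrink $\Delta$ slightly, keeping $t_0$ and part of $\Delta'$ inside it. A twist of a coherent lattice of this bundle is then globally generated. So there are $N$ global meromorphic sections that form a basis near the point $(\gl_1,t_0)$. In this basis the connection is given by matrices $\widetilde A,\widetilde U$ over $L(\gl)$ that are holomorphic near $(\gl_1,t_0)$.

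\emph{Comparison of the two pairs.} The $\gl$-equations with matrices $A$ and $\widetilde A$ are defined over $L(\gl)$. They become isomorphic when $L$ is enlarged to the field of meromorphic functions on $\Delta'$. Rational solutions of linear differential equations commute with extension of constants, so there is an isomorphism $g\in GL_N(L(\gl))$.

The matrix $gUg^{-1}+g_tg^{-1}-\widetilde U$ is an endomorphism of the $\gl$-equation with matrix $\widetilde A$. By (G1) it is a scalar:
\begin{equation}\label{eq:scalar}
gUg^{-1}+g_tg^{-1}=\widetilde U+cI,\qquad c\in L .
\end{equation}
Both $\gl$-equations are regular at $\gl_1$, so $g(\gl_1)$ is defined and invertible over $L$. Let $n$ be the order of $\det g(\gl_1)$ at $t_0$. Taking the trace of \eqref{eq:scalar} at $\gl=\gl_1$, we see that $c$ differs by a function holomorphic at $t_0$ from
\[
c_\Gamma=\frac1N\Big(\tr U(\gl_1)+n\,\frac{\delta\pi}{\pi}\Big)\in K_0 .
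\]

\emph{The lattice.} Let $\widetilde\cO\subset L(\gl)$ be the valuation ring of the line $t=t_0$. The entries of $\widetilde A$ and $\widetilde U$ lie in $\widetilde\cO$. Hence $g^{-1}\widetilde\cO^N$ is preserved by $\nabla_\gl$ and by $\nabla_\delta+c_\Gamma$.

Apply all products of these two operators to the standard basis vectors. The resulting vectors lie in $K_0(\gl)^N$, and by what we have just shown their orders along $\Gamma$ are bounded below. The $\cO_\Gamma$-module that they generate is the required lattice.
\end{proof}

\section{Contours of integration}\label{app:contour}

Let $\cW$ be a system in the variable $\gl$ over $\C(\gl)$, and let $\Sigma\subset\PP^1$ be a finite set containing $\infty$ and all its singular points. A \emph{rapid decay cycle} is a finite sum of paths $\gamma_j$, each carrying a solution $w_j$ of $\cW$, with two properties. At an end of $\gamma_j$ lying in $\Sigma$, the solution $w_j$ decreases faster than any power of the local coordinate. At all other ends the boundary values cancel in the sum. A closed path carrying a single-valued solution is an example.

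Bloch and Esnault \cite{BE2} proved that integration is a perfect pairing between the homology of such cycles and the algebraic de Rham cohomology $H^1_{dR}(\PP^1\setminus\Sigma,\cW^\vee)$.

\begin{proposition}\label{prop:periods}
Let $L$ be the field of meromorphic functions of $t$ on a disc. Let $\cW$ be a system in $\gl,\mu,t$ over $L(\gl,\mu)$. Let $Q$ be a system in $\mu,t$ over $L(\mu)$ whose $\mu$-equation is irreducible. Suppose that $R,R_1,R_2\in\Hom(\cW,Q)$ satisfy
\[
\nabla_\mu R=\nabla_\gl R_1,\qquad\nabla_tR=\nabla_\gl R_2,
\]
and that $R$ is not in the image of $\nabla_\gl$. Then near a generic point $(\mu,t)$ the solutions of $Q$ are exactly the integrals $\sum_j\int_{\gamma_j}Rw_j\,d\gl$ over rapid decay cycles.
\end{proposition}

\begin{proof}
Let $\Sigma$ consist of $\infty$ and the poles in $\gl$ of all the matrices involved. The space $H=H^1_{dR}(\PP^1\setminus\Sigma,\cW^\vee)$ is finite-dimensional over $L(\mu)$ and carries the Gauss--Manin connection. The class of $R$ in $H\otimes Q$ is nonzero and horizontal. It defines a nonzero horizontal map $Q^\vee\to H$, which is injective because $Q$ is irreducible.

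Thus the rows of $R$ are linearly independent in $H$, and they remain so after specialization at a generic point $(\mu,t)$. By the theorem of Bloch and Esnault, there are $\dim Q$ cycles at this point whose integrals are linearly independent vectors.

Near a generic point the elements of $\Sigma$ stay distinct, and $\cW$ has a good formal decomposition along them. The cycles then extend to nearby values of $(\mu,t)$, with each $w_j$ solving all three equations of $\cW$ and decaying locally uniformly; see \cite{HR} and \cite[Ch.~10]{Sab}. We may therefore differentiate under the integral sign:
\[
\nabla_\mu\sum_j\int_{\gamma_j}Rw_j\,d\gl=\sum_j\int_{\gamma_j}(\nabla_\mu R)w_j\,d\gl=\sum_j\int_{\gamma_j}\partial_\gl(R_1w_j)\,d\gl=0 .
\]
The same calculation with $R_2$ applies to $\nabla_t$. So all these integrals solve $Q$, and those over the chosen cycles form a basis of solutions.
\end{proof}

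\end{document}
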